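\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbf W}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bS}{\mathbf S}
\newcommand{\tW}{\tilde W}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tG}{\tilde G}
\newcommand{\tK}{\tilde K}
\newcommand{\cH}{\mathcal H}
\newcommand{\dH}{\dot{\mathcal H}}
\newcommand{\WH}{\mathcal{WH}^\sharp}
\newcommand{\cN}{\mathcal N}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jn}{\langle \nu\rangle}
\newcommand{\lsa}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

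\title[Global gravity waves and conservation of momentum]{Global two dimensional gravity waves at low regularity: a proof by conservation of momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ai, Ifrim and Tataru proved that small, localized data of nearly minimal regularity for the two dimensional gravity wave equations generate global solutions which decay like $t^{-\frac12}$. We give a much shorter proof of their theorem, with the same hypotheses and from the same starting point, the balanced energy estimates of their earlier paper. The sharp decay rate is deduced from an exact local conservation law for the momentum. The argument needs no paradifferential normal form, no wave packets and no asymptotic equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns an incompressible, irrotational fluid of infinite depth in two dimensions, whose free surface moves under gravity, in the absence of surface tension. Small localized waves decay at best like $t^{-\frac12}$, and the problem is effectively cubic. As a result the energy estimates lose a small power of $t$, and this loss must be kept out of the pointwise bounds if the solution is to be continued for all time.

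Ai, Ifrim and Tataru \cite{AIT2} achieved this for data which are rough and may have infinite energy. Our purpose is to give a short proof of their theorem. It rests on three observations.

\begin{enumerate}[label=\roman*)]
\item The classical quadratic normal form loses a derivative, but the loss comes with a coefficient of size $t^{-\frac12}$. It is therefore harmless at frequencies below $t^{\frac12}$. At higher frequencies, Bernstein's inequality already gives the required decay.

\item The generator of the scaling symmetry obeys a Hardy inequality. This gives the low frequency energy bound at fixed time, with no further energy estimate.

\item The momentum located between two rays $\alpha=vt$ is conserved, up to an error which decays like a power of $t$. This removes the loss from the pointwise bounds, without any information about the cubic resonances.
\end{enumerate}

\subsection{The equations in holomorphic coordinates}
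We use the formulation of Hunter, Ifrim and Tataru \cite{HIT}. A function of $\alpha\in\R$ is called \emph{holomorphic} if its Fourier transform is supported in $(-\infty,0]$. Products of such functions are holomorphic. We write $P$ for the projection onto them, and $\bar P=I-P$. The free surface is parametrized conformally by $\alpha+W(t,\alpha)$, and $Q(t,\alpha)$ is the trace of the complex velocity potential. The functions $W$ and $Q$ are holomorphic and solve
\begin{equation}\label{ww}
\left\{
\begin{aligned}
&W_t+F(1+\W)=0,\\
&Q_t+FQ_\alpha-iW+P[|R|^2]=0,
\end{aligned}
\right.
\end{equation}
where
\[
\W=W_\alpha,\qquad R=\frac{Q_\alpha}{1+\W},\qquad Y=\frac{\W}{1+\W},
\]
and
\begin{equation}\label{F}
F=P\left[\frac{Q_\alpha-\bar Q_\alpha}{|1+\W|^2}\right]=R+P[\bar RY-R\bar Y].
\end{equation}
If $(W,Q)$ is a solution, then so is $(\lambda^{-2}W,\lambda^{-3}Q)(\lambda t,\lambda^2\alpha)$. Differentiating at $\lambda=1$ produces a solution of the linearized equations,
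\[
\bS(W,Q)=((S-2)W,(S-3)Q),\qquad S=t\D_t+2\alpha\D_\alpha .
\]
The associated diagonal variables are
\begin{equation}\label{wr}
\fw=(S-2)W,\qquad \fr=(S-3)Q-R\fw .
\end{equation}

\subsection{Function spaces and the local theory}
Let $\dH^\theta=\dot H^\theta\times\dot H^{\theta+\frac12}$, and for $\theta\ge0$ let $\cH^\theta=\dH^0\cap\dH^\theta$. We regard $\dot H^{\frac14}$ as a subspace of $L^4$. The local theory is expressed through the control norms
\begin{align*}
A&=\|\W\|_{L^\infty}+\|Y\|_{L^\infty}+\||D|^{\frac12}R\|_{L^\infty\cap\dot B^0_{\infty,2}},\\
A^\sharp&=\||D|^{\frac14}\W\|_{L^4}+\||D|^{\frac34}R\|_{L^4},\\
A_{\frac14}&=\|\W\|_{\dot B^{1/4}_{\infty,2}}+\|R\|_{\dot B^{3/4}_{\infty,2}}.
\end{align*}

\begin{theorem}[\cite{AIT1}]\label{t:local}
a) For $\theta\ge\frac34$, the closed system satisfied by $(\W,R)$ is locally well-posed for data in $\cH^\theta$ with small $A$. The solution can be continued while $A$ stays small and $A_{\frac14}\in L^2_t$.

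b) Let $\theta\ge0$, and let $A$ and $A^\sharp$ be sufficiently small on $[0,t]$. Then
\[
\|(\W,R)(t)\|_{\dH^\theta}\le C_\theta\exp\Big(C_\theta\int_0^tA_{\frac14}^2\,dt'\Big)\|(\W,R)(0)\|_{\dH^\theta}.
\]

c) Under the same assumption, if $(w,q)$ solves the linearization of \eqref{ww} and $r=q-Rw$, then
\[
\|(w,r)(t)\|_{\dH^{\frac14}}\le C\exp\Big(C\int_0^tA_{\frac14}^2\,dt'\Big)\|(w,r)(0)\|_{\dH^{\frac14}}.
\]
\end{theorem}

Parts (b) and (c) are the balanced cubic estimates of \cite{AIT1}, combined with Gronwall's inequality. They are also the starting point of \cite{AIT2}. Apart from Theorem~\ref{t:local} and the standard local theory of smooth solutions \cite{HIT}, we use no results on water waves. In particular, we use none from \cite{AIT2}.

\subsection{The global result}
Fix $\sigma>\frac{11}4$. As in \cite{AIT2}, define
\begin{align*}
\|(W,Q)(t)\|_{\WH}&=\|(W,Q)(t)\|_{\dH^{\frac14}}+\|(\W,R)(t)\|_{\dH^{\sigma-1}}+\|(\fw,\fr)(t)\|_{\dH^{\frac14}},\\
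\|(\W,R)\|_X&=\||D|^{-\frac12}\W\|_{L^\infty}+\|R\|_{L^\infty}+A_{\frac14}.
\end{align*}
We will prove the main theorem of that paper.

\begin{theorem}\label{t:main}
There are positive constants $\eps_0,c,C$, depending only on $\sigma$, with the following property. If
\begin{equation}\label{data}
\|(W,Q)(0)\|_{\WH}\le\eps\le\eps_0,
\end{equation}
then the solution of \eqref{ww} exists for all $t\in\R$, and
\begin{align}
\|(W,Q)(t)\|_{\WH}&\le C\eps\jt^{c\eps^2},\label{main-energy}\\
\|(\W,R)(t)\|_X&\le C\eps\jt^{-\frac12}.\label{main-point}
\end{align}
\end{theorem}

The factor $C$ in \eqref{main-energy} is not displayed in the statement in \cite{AIT2}, but it is present in the estimate proved there.

Almost global existence for this problem is due to Wu \cite{Wu}. Global solutions were constructed, for very regular data, by Ionescu--Pusateri \cite{IP} and Alazard--Delort \cite{AD}. A shorter proof at lower regularity was given by Hunter--Ifrim--Tataru \cite{HIT} and Ifrim--Tataru \cite{IT}, and Wang \cite{Wang} treated data of infinite energy. After \cite{AIT2}, Su--Wang \cite{SW} weakened the low frequency assumptions further, for much smoother data. Each of these global results obtains the sharp decay rate from an asymptotic equation, whose resonant cubic term is shown to affect only the phase.

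At the regularity of Theorem~\ref{t:main}, the route to that equation in \cite{AIT2} is long. It passes through a one parameter family of solutions, a paradifferential normal form, nonlinear vector field Sobolev inequalities, wave packet testing, and a classification of the cubic terms. None of these steps appears below. On the other hand, our argument does not identify the logarithmic phase correction, which is not part of Theorem~\ref{t:main}.

Several of our tools are borrowed. The normal form is the one in \cite{HIT}, and the null structure of $R-F$ was exploited in \cite{HIT,IT}. Lemma~\ref{l:linear} is a version of the linear estimate used by Hayashi--Naumkin \cite{HN}, and for water waves in \cite{IP}. From \cite{IT,AIT2} we take the scheme of using a bound with a loss up to a frequency dependent time, and a dynamic argument afterward. Conservation of momentum for water waves is classical, see \cite{BO}. Its local form underlies the Morawetz inequality of Alazard--Ifrim--Tataru \cite{AlIT}, and density-flux identities are central to the work of Ifrim--Tataru \cite{IT2} on cubic flows with nonlocalized data. We are not aware of an earlier use of such an identity as a substitute for the asymptotic equation.

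\section{An outline of the proof}\label{s:outline}

\subsection{Product estimates}
We use the following standard bounds, see \cite{BCD,GO}:
\begin{align}
\|fg\|_{\dot H^\theta}&\lesssim\|f\|_{L^\infty}\|g\|_{\dot H^\theta}+\|g\|_{L^\infty}\|f\|_{\dot H^\theta},&&\theta>0,\label{M1}\\
\|fg\|_{H^\theta}&\lesssim\|f\|_{L^\infty\cap\dot B^\theta_{\infty,2}}\|g\|_{H^\theta},&&\theta>0,\label{M2}\\
\|fg\|_{H^\theta}&\lesssim\|f\|_{W^{1,\infty}}\|g\|_{H^\theta},&&|\theta|\le1,\label{M3}\\
\|fg\|_{\dot H^\theta}&\lesssim\|f\|_{H^1}\|g\|_{\dot H^\theta},&&\theta=\pm\tfrac14.\label{M4}
\end{align}
The last one follows from the fractional Leibniz rule, the embedding $\dot H^{\frac14}\subset L^4$, and duality.

\subsection{Reduction to smooth solutions}
By the symmetry $(W,Q)(t)\to(W,-Q)(-t)$, it suffices to consider $t\ge0$. At $t=0$ we have
\[
\fw=2\alpha\W-2W,\qquad \fr=2\alpha R-3Q+2RW.
\]
For small data, \eqref{M4} gives $\|R\|_{\dot H^{-1/4}}\approx\|Q\|_{\dot H^{3/4}}$, and \eqref{M1} controls $RW$ in $\dot H^{\frac34}$. Hence
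\[
\|(W,Q)(0)\|_{\WH}\approx\|(\W,R)(0)\|_{\dH^{-\frac34}\cap\dH^{\sigma-1}}+\|\alpha(\W,R)(0)\|_{\dH^{\frac14}}.
\]
Pairs $(\W,R)$ with Fourier transforms in $C_c^\infty(-\infty,0)$ are dense for the norm on the right. For such data, $(W,Q)$ is smooth in time with values in $H^\infty$ throughout its lifespan. The same holds for $\bS(W,Q)$, since the rescaled data depend smoothly on $\lambda$ in $H^\infty$.

It is enough to prove Theorem~\ref{t:main} for these solutions. The bounds then pass to general data by continuous dependence and weak lower semicontinuity, and Theorem~\ref{t:local}(a) shows that the limiting solution is global. From now on the solution is smooth in this sense, so all the norms of it which we estimate are finite.

\subsection{The bootstrap argument}
Let $C_0\ge1$ be a constant to be chosen, and let $\eps\le C_0^{-2}$. We assume that on a time interval $[0,T_0]$
\begin{equation}\label{boot}
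\|(\W,R)(t)\|_X\le C_0\eps\jt^{-\frac12},\qquad A^\sharp(t)\le\eps^{\frac14}.
\end{equation}
For large $C_0$ and small $\eps$ this holds initially, by Bernstein's inequality. All statements in Sections~\ref{s:energy}--\ref{s:momentum} are made under \eqref{data} and \eqref{boot}, for times in $[0,T_0]$.

The constants $C$, and those implicit in $\lesssim$, depend only on $\sigma$ and not on $C_0$. We set $\kappa=C_0^2\eps^2\le\eps$, and write
\[
a\lsa b\qquad\text{if}\qquad a\le C\jt^{C\kappa}b.
\]
Finitely many exponents $C\kappa$ occur, and we may make them as small as we wish by decreasing $\eps_0$. We also set
\[
s=\min\{\sigma,3\}-1=\tfrac74+\delta,\qquad 0<\delta\le\tfrac14 .
\]
The proof has four steps.

\medskip
\emph{1. Energy estimates.} In Section~\ref{s:energy} we apply Theorem~\ref{t:local}. This bounds the last two terms of the $\WH$ norm and improves the bound on $A^\sharp$.

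\medskip
\emph{2. The normal form.} In Section~\ref{s:nf} we remove the quadratic terms. The resulting estimates depend linearly on $\|W\|_{L^\infty}$, for which we do not yet have a good bound.

\medskip
\emph{3. Pointwise estimates with a small loss.} In Section~\ref{s:point} we work at fixed time. We bound $\|W\|_{L^\infty}$, complete the proof of
\begin{equation}\label{goal1}
\|(W,Q)(t)\|_{\WH}\lsa\eps,
\end{equation}
and obtain the expected decay up to a factor $\jt^{C\kappa}$, with a gain at high and low frequencies.

\medskip
\emph{4. Conservation of momentum.} In Section~\ref{s:momentum} we remove this factor and show that
\begin{equation}\label{goal2}
\|(\W,R)(t)\|_X\le C_1\eps\jt^{-\frac12},
\end{equation}
with $C_1$ independent of $C_0$.

\medskip
Choosing $C_0\ge2C_1$, and then $\eps_0$ small, we improve both bounds in \eqref{boot}. Theorem~\ref{t:main} then follows from \eqref{goal1}, \eqref{goal2} and Theorem~\ref{t:local}(a) by continuity.

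\section{The energy estimates}\label{s:energy}

By dyadic summation, \eqref{boot} implies
\begin{equation}\label{sup}
A+A_{\frac14}+\|R\|_{L^\infty}\lesssim C_0\eps\jt^{-\frac12}\le\eps^{\frac12}\jt^{-\frac12}.
\end{equation}

\begin{proposition}\label{p:energy}
We have $A^\sharp\lesssim\eps^{\frac12}$ and
\begin{equation}\label{ee}
\|(\W,R)\|_{\cH^{\sigma-1}}+\|(\fw,\fr)\|_{\dH^{\frac14}}\lsa\eps .
\end{equation}
In particular,
\begin{equation}\label{ee-s}
\|\W\|_{H^s}+\|Y\|_{H^s}+\|R\|_{\dot H^{\frac12}\cap\dot H^{s+\frac12}}\lsa\eps .
\end{equation}
\end{proposition}

\begin{proof}
Since $A_{\frac14}^2\le\kappa\jt^{-1}$, the bound \eqref{ee} follows from Theorem~\ref{t:local}(b) with $\theta=0$ and $\theta=\sigma-1$, and from Theorem~\ref{t:local}(c) applied to $\bS(W,Q)$. The bound for $Y$ is Moser's inequality. Finally, interpolating each dyadic piece between $L^2$ and $L^\infty$ and summing gives
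\[
A^\sharp\lesssim\|(\W,R)\|_{\cH^{7/4}}^{\frac12}\|(\W,R)\|_{L^\infty}^{\frac12}\lsa\eps^{\frac12}\jt^{-\frac14}.\qedhere
\]
\end{proof}

Next we estimate the nonlinear parts of $W_t$ and $R_t$. Let $(w,q)$ be one of $\D_\alpha(W,Q)$, $\D_t(W,Q)$ and $\bS(W,Q)$, and let $r=q-Rw$. By \eqref{ww}, the three pairs $(w,r)$ are
\begin{equation}\label{three}
(\W,R),\qquad (W_t,\ iW-P[|R|^2]),\qquad(\fw,\fr).
\end{equation}
Let $R'$ denote $R_\alpha$, $R_t$ and $(S-1)R$, respectively. Differentiating the relation $R(1+\W)=Q_\alpha$ gives, in each case,
\begin{equation}\label{R'}
R'=(1-Y)(r_\alpha+R_\alpha w).
\end{equation}
Using this and $\W-Y=Y\W$, we find
\begin{align*}
N_1&:=W_t+R=R-F-F\W,\\
N_2&:=R_t-i\W=-iY\W-(1-Y)\D_\alpha P[|R|^2]-FR_\alpha .
\end{align*}

\begin{lemma}\label{l:quad}
Each of $R\W$, $Y\W$, $\bar RY$, $R-F$, $F\W$ and $N_1$ has $H^s$ norm $\lsa\eps\jt^{-\frac12}$. Also, $\|N_2\|_{H^{3/4}}\lsa\eps\jt^{-\frac12}$.
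\end{lemma}

\begin{proof}
For the first three products, we bound the $L^2$ norm by placing $\W$ or $Y$ in $L^2$, and the $\dot H^s$ norm by \eqref{M1}, \eqref{sup} and \eqref{ee-s}. The bound for $R-F$ follows from \eqref{F}. Since $H^s$ is an algebra, we then obtain the bounds for $F\W=R\W+(F-R)\W$ and for $N_1$.

In $N_2$, write $FR_\alpha=\frac12(R^2)_\alpha+(F-R)R_\alpha$. By \eqref{M1}, both $R^2$ and $|R|^2$ have norm $\lsa\eps\jt^{-\frac12}$ in $\dot H^1\cap\dot H^{\frac74}$. The factors $1-Y$ and $F-R$ are handled by \eqref{M3}, because $H^s\subset W^{1,\infty}$.
\end{proof}

\section{The normal form}\label{s:nf}

The normal form variables of \cite{HIT} are
\begin{equation}\label{nf}
\tW=W-P[\rho\W],\qquad\tQ=Q-P[\rho R],\qquad\text{where }\rho=W+\bar W.
\end{equation}
We define their source terms by
\[
\tG=\tW_t+\tQ_\alpha,\qquad\tK=\tQ_t-i\tW,
\]
and measure the undifferentiated factor $\rho$ by
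\[
\Lambda=\Lambda(t)=\jt^{\frac12}\|W(t)\|_{L^\infty}.
\]

\begin{proposition}\label{p:nf}
a) The source terms satisfy
\begin{equation}\label{cubic}
\|(\tG,\tK)\|_{H^{\frac14}\times H^{\frac34}}\lsa\eps(1+\Lambda)\jt^{-1}.
\end{equation}

b) We can write $\bS(\tW,\tQ)=U_1+U_2$, where
\begin{equation}\label{Snf}
\|U_1\|_{\dH^{\frac14}}\lsa\eps,\qquad\|U_2\|_{H^{-\frac34}\times H^{-\frac14}}\lsa\eps(1+\Lambda)\jt^{-\frac12}.
\end{equation}

c) The corrections satisfy
\begin{equation}\label{diff}
\|W-\tW\|_{H^s}+\|Q_\alpha-\tQ_\alpha\|_{H^{s-\frac12}}+\|R-\tQ_\alpha\|_{H^{s-\frac12}}\lsa\eps(1+\Lambda)\jt^{-\frac12}.
\end{equation}
\end{proposition}

In both (b) and (c), the loss of one derivative is accompanied by a factor $\jt^{-\frac12}$.

\begin{proof}
Let $(w,r)$ be any of the pairs in \eqref{three}. Since $w\W$ and $wR$ are holomorphic, the corresponding derivative of $(\tW,\tQ)$ equals
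\begin{equation}\label{dnf}
\big(w(1-\W)-P[\bar w\W],\ r-P[\bar wR]\big)-\big(P[\rho w_\alpha],\ P[\rho R']\big).
\end{equation}
We will also use the following consequence of \eqref{sup}:
\begin{equation}\label{rho}
\|\rho\|_{W^{1,\infty}}\lesssim(1+\Lambda)\jt^{-\frac12}.
\end{equation}

a) We apply \eqref{dnf} to $\D_t$ and $\D_\alpha$, and use $W_t=-F(1+\W)=N_1-R$. This gives
\begin{align*}
\tG&=R-F+F\W^2-P\big[(\bar N_1-\bar R)\W+\bar\W R+\rho\,\D_\alpha N_1\big],\\
\tK&=-P\big[R\bar N_1+\rho N_2\big].
\end{align*}
By \eqref{F} and $\W-Y=Y\W$, the first expression is
\[
\tG=P\big[\W(F\W+\bar RY-\bar N_1)-\bar\W R\bar Y-\rho\,\D_\alpha N_1\big].
\]
Thus each term in $\tG$ and $\tK$ is the product of $\W$, $\bar\W$, $R$ or $\rho$ with an expression controlled by Lemma~\ref{l:quad}. By \eqref{M2} and \eqref{sup}, multiplication by $\W$ on $H^{\frac14}$ and by $R$ on $H^{\frac34}$ has norm $\lesssim\jt^{-\frac12}$. For $\rho$ we use \eqref{M3} and \eqref{rho}. This proves \eqref{cubic}.

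b) Take $(w,r)=(\fw,\fr)$, and let $U_1$ be the first pair in \eqref{dnf}. Its first component is bounded by \eqref{M4} and \eqref{ee}. In $P[\bar\fw R]$, the output frequency is no larger in absolute value than the frequency of $R$. Replacing the Fourier transforms by their absolute values, and using $\dot H^{\frac14}\subset L^4$ twice, we get
\[
\|P[\bar\fw R]\|_{\dot H^{\frac34}}\lesssim\|\fw\|_{\dot H^{\frac14}}\|R\|_{\dot H^1}\lsa\eps .
\]
For $U_2=-(P[\rho\fw_\alpha],P[\rho R'])$, we note that
\[
\|\fw_\alpha\|_{H^{-\frac34}}+\|\fr_\alpha+R_\alpha\fw\|_{H^{-\frac14}}\lesssim\|(\fw,\fr)\|_{\dH^{\frac14}}+\|R_\alpha\|_{L^4}\|\fw\|_{L^4}\lsa\eps .
\]
We conclude using \eqref{R'}, \eqref{M3} and \eqref{rho}.

c) We have
\begin{equation}\label{diff-id}
W-\tW=P[\rho\W],\qquad Q_\alpha-\tQ_\alpha=\D_\alpha P[\rho R],\qquad Q_\alpha-R=R\W .
\end{equation}
The $L^2$ bound for $\rho\W$ is immediate. By \eqref{ee-s}, $\|\rho\|_{\dot H^\theta}\lsa\eps$ for $1\le\theta\le s+1$. Hence \eqref{M1} gives the required bounds for $\rho\W$ in $\dot H^s$ and for $\rho R$ in $\dot H^1\cap\dot H^{s+\frac12}$. The product $R\W$ is covered by Lemma~\ref{l:quad}.
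\end{proof}

\section{Pointwise estimates at fixed time}\label{s:point}

A linear wave with time frequency $\tau\in\R\setminus\{0\}$ has spatial frequency $-\tau^2$ and group velocity $\frac1{2\tau}$. Using $\tau$ as a variable lets us describe both directions of propagation by one scalar function. With the unitary Fourier transform in $\alpha$, we set
\[
\Gamma(w,q)(t,\tau)=e^{-it\tau}|\tau|^{\frac32}\big(\hat w(t,-\tau^2)+\tau\hat q(t,-\tau^2)\big),
\]
and define the \emph{profile} of the solution as $\gamma=\Gamma(\tW,\tQ)$. Fourier inversion reads
\begin{equation}\label{inversion}
(\tW,\tQ_\alpha)(t,\alpha)=\frac1{\sqrt{2\pi}}\int_\R e^{i(t\tau-\alpha\tau^2)}\,(1,-i\tau)\,|\tau|^{-\frac12}\gamma(t,\tau)\,d\tau .
\end{equation}
For $\nu>0$ we put
\[
\|g\|_\nu^2=\int_{|\tau|\le\nu}|g|^2\,\frac{d\tau}{|\tau|},\qquad\cN(\nu)=\|\gamma\|_\nu+\|\tau\D_\tau\gamma\|_\nu .
\]
By the parallelogram law, holomorphic pairs satisfy
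\begin{equation}\label{isometry}
\|\Gamma(w,q)\|_\nu=\|1_{|D|\le\nu^2}(w,q)\|_{\dH^{\frac14}}.
\end{equation}

Let $\varphi$ be a smooth even function supported in $\frac12\le|\tau|\le2$, with $\sum_{\nu\in2^{\mathbb Z}}\varphi(\tau/\nu)=1$ for $\tau\neq0$. For dyadic $\nu$ we write $f_\nu=\varphi(|D|^{\frac12}/\nu)f$, so that $f_\nu$ has \emph{spatial frequency about $\nu^2$}. We define $f_{\le\nu}$ and $f_{>\nu}$ accordingly, and set
\[
x_\nu=\|W_\nu\|_{L^\infty}+\nu^{-1}\|R_\nu\|_{L^\infty},\qquad\nu_*=\max\{\nu,\nu^{-1}\}.
\]
Then
\begin{equation}\label{X-sum}
\|(\W,R)\|_X\lesssim\sum_\nu(\nu+\nu^{\frac52})\,x_\nu .
\end{equation}

The goal of this section is the following result.

\begin{proposition}\label{p:point}
a) The profile satisfies $\cN(2\jt^{\frac14})\lsa\eps$ and
\begin{equation}\label{gamma-loss}
|\gamma(t,\tau)|\lsa\eps\langle\tau\rangle^{-\frac52-\delta},\qquad|\tau|\le\jt^{\frac14}.
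\end{equation}

b) For all dyadic $\nu$,
\begin{equation}\label{x-loss}
x_\nu\lsa\eps\jt^{-\frac12}\jn^{-\frac52-\delta}.
\end{equation}

c) We have
\begin{equation}\label{low}
\|(W,Q)\|_{\dH^{\frac14}}+\|(Q_\alpha,R)\|_{L^2}\lsa\eps,\qquad\|(W,\W,R)\|_{L^\infty}\lsa\eps\jt^{-\frac12}.
\end{equation}

d) If $t\ge1$ and $\nu\le t^{\frac14}$, then
\begin{equation}\label{x-sharp}
x_\nu\lesssim t^{-\frac12}\sup_{\nu/2\le|\tau|\le2\nu}|\gamma(t,\tau)|+\eps\,\nu_*\,t^{-\frac23}.
\end{equation}
\end{proposition}

Together, \eqref{ee} and \eqref{low} give the energy bound \eqref{goal1}.

\subsection{Bounds for the linear flow}
The integral in \eqref{inversion} is a Schr\"odinger wave with the roles of $t$ and $\alpha$ exchanged, so it can be estimated by an exact computation.

\begin{lemma}\label{l:linear}
Let $g\in H^1(\R)$ be supported in $\frac12\le|\tau|\le2$, and let $t>0$. Set
\[
I(t,\alpha)=\int e^{i(t\tau-\alpha\tau^2)}g(\tau)\,d\tau,\qquad I_0(t,\alpha)=\sqrt{\frac\pi{i\alpha}}\;e^{\frac{it^2}{4\alpha}}\,g\Big(\frac t{2\alpha}\Big),
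\]
with $I_0(t,0)=0$. Then
\begin{equation}\label{lin1}
|I|\lesssim t^{-\frac12}\|g\|_{L^2}^{\frac12}\|g\|_{H^1}^{\frac12},\qquad|I-I_0|\lesssim t^{-\frac34}\|g\|_{H^1}.
\end{equation}
Moreover,
\begin{equation}\label{lin2}
|I|\lesssim\min\{\|g\|_{L^2},\,t^{-1}\|g\|_{H^1}\}\qquad\text{if }|\alpha|\notin[t/8,2t].
\end{equation}
\end{lemma}

\begin{proof}
If $|\alpha|\notin[t/8,2t]$, then $|t-2\alpha\tau|\gtrsim t+|\alpha|$ on the support of $g$. The Cauchy--Schwarz inequality and one integration by parts give \eqref{lin2}. In this region $I_0=0$, so \eqref{lin1} follows as well.

If $|\alpha|\approx t$, we use Fourier inversion and the Fresnel integral to write
\[
I=\sqrt{\frac\pi{i\alpha}}\;e^{\frac{it^2}{4\alpha}}\,\frac1{\sqrt{2\pi}}\int e^{\frac{iy^2}{4\alpha}}e^{\frac{iyt}{2\alpha}}\hat g(y)\,dy .
\]
Replacing $e^{iy^2/(4\alpha)}$ by $1$ turns this into $I_0$. It remains to note that
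\[
\|\hat g\|_{L^1}\lesssim\|g\|_{L^2}^{\frac12}\|g'\|_{L^2}^{\frac12},\qquad\int\min\{1,y^2/t\}|\hat g(y)|\,dy\lesssim t^{-\frac14}\|g'\|_{L^2}.\qedhere
\]
\end{proof}

By \eqref{inversion}, we have $\tW_\nu(t,\alpha)=(2\pi)^{-\frac12}\nu^{\frac12}I(\nu t,\nu^2\alpha)$ with amplitude
\[
g(\tau)=|\tau|^{-\frac12}\varphi(\tau)\gamma(t,\nu\tau).
\]
The same formula with amplitude $-i\tau g$ gives $\nu^{-1}(\tQ_\alpha)_\nu$. Here $\|g\|_{H^1}\lesssim\cN(2\nu)$ and $\|g\|_{L^2}\lesssim b_\nu$, where
\[
b_\nu^2=\int_{\nu/2\le|\tau|\le2\nu}|\gamma|^2\,\frac{d\tau}{|\tau|}.
\]
Let $\tilde x_\nu=\|\tW_\nu\|_{L^\infty}+\nu^{-1}\|(\tQ_\alpha)_\nu\|_{L^\infty}$. We claim that for dyadic $\nu\le\jt^{\frac14}$,
\begin{equation}\label{KS}
\tilde x_\nu\lesssim\jt^{-\frac12}b_\nu^{\frac12}\cN(2\nu)^{\frac12},\qquad\|\tW_{\le\nu}\|_{L^\infty}\lesssim\jt^{-\frac12}\cN(2\nu).
\end{equation}
For $t\le1$ both bounds follow from $\tilde x_\nu\lesssim\nu^{\frac12}b_\nu$. For $t\ge1$ the first is \eqref{lin1}. For the second, fix $\alpha$. Then \eqref{lin2} applies to $\tW_\mu(t,\alpha)$ for all but five dyadic $\mu$, and $\sum_\mu\mu^{\frac12}\min\{1,(\mu t)^{-1}\}\lesssim t^{-\frac12}$. The exceptional terms are covered by the first bound.

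For $t\ge1$, the second estimate in \eqref{lin1} also yields
\begin{equation}\label{KS-sharp}
\tilde x_\nu\lesssim t^{-\frac12}\sup_{\nu/2\le|\tau|\le2\nu}|\gamma|+t^{-\frac34}\nu^{-\frac14}\cN(2\nu)
\end{equation}
and
\begin{equation}\label{asympt}
\Big|(\tQ_\alpha)_\nu-\varphi\Big(\frac t{2\alpha\nu}\Big)V\Big|\lesssim t^{-\frac34}\nu^{\frac34}\cN(2\nu),
\end{equation}
where
\begin{equation}\label{V}
V(t,\alpha)=\frac{-i}{\sqrt{2i\alpha}}\,e^{\frac{it^2}{4\alpha}}\,\tau|\tau|^{-\frac12}\gamma(t,\tau),\qquad\tau=\frac t{2\alpha}.
\end{equation}

\subsection{A Hardy inequality for the profile}

\begin{lemma}\label{l:hardy}
For $0<\nu\le2\jt^{\frac14}$ we have
\begin{equation}\label{hardy}
\cN(\nu)\lsa\eps\big(1+\min\{1,\nu^{\frac12}\}\Lambda\big).
\end{equation}
\end{lemma}

\begin{proof}
At frequency $-\tau^2$, the operators $\D_\alpha$ and $2\alpha\D_\alpha$ act on Fourier transforms as $-i\tau^2$ and $-\tau\D_\tau-2$. It follows that
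\[
\D_t\gamma=\Gamma(\tG,\tK),\qquad\Gamma\bS(\tW,\tQ)=\big(t\D_t-\tau\D_\tau-\tfrac52\big)\gamma .
\]
Eliminating $\D_t\gamma$, we obtain
\[
\big(\tau\D_\tau+\tfrac52\big)\gamma=f,\qquad f=\Gamma\big(t(\tG,\tK)-U_1-U_2\big).
\]
Both $\gamma$ and $f$ lie in $L^2(d\tau/|\tau|)$, so $\gamma\to0$ as $\tau\to0$. Therefore
\[
\Re\int_{|\tau|\le\nu}f\bar\gamma\,\frac{d\tau}{|\tau|}=\frac12\big(|\gamma(\nu)|^2+|\gamma(-\nu)|^2\big)+\frac52\|\gamma\|_\nu^2 .
\]
This gives $\|\gamma\|_\nu\le\frac25\|f\|_\nu$, and then $\cN(\nu)\lesssim\|f\|_\nu$. On the other hand, \eqref{isometry} shows that
\[
\|f\|_\nu\lesssim\|U_1\|_{\dH^{\frac14}}+\min\{1,\nu^{\frac12}\}\Big(t\|(\tG,\tK)\|_{H^{\frac14}\times H^{\frac34}}+\jn^2\|U_2\|_{H^{-\frac34}\times H^{-\frac14}}\Big).
\]
Since $\jn^2\lesssim\jt^{\frac12}$, the lemma follows from \eqref{cubic} and \eqref{Snf}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:point}}\

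\emph{Step 1: The bound for $\Lambda$.} Let $\nu\le1$ be dyadic, and split
\[
W=\tW_{\le\nu}+(W-\tW)_{\le\nu}+W_{>\nu}.
\]
We estimate the first term by \eqref{KS} and the second by Bernstein's inequality. This gives
\[
\|W\|_{L^\infty}\lesssim\jt^{-\frac12}\cN(2\nu)+\nu\|W-\tW\|_{L^2}+\nu^{-1}\||D|^{\frac12}W\|_{L^\infty}.
\]
By \eqref{hardy}, \eqref{diff} and \eqref{boot}, there is a constant $C$, independent of $\nu$, such that
\[
\Lambda\le C\eps\jt^{C\kappa}(1+\nu^{\frac12}\Lambda)+C\nu^{-1}.
\]
Take the largest dyadic $\nu\le\jt^{-2C\kappa}$. The coefficient of $\Lambda$ on the right is then at most $C\eps\le\frac12$, so
\[
\Lambda\lsa1 .
\]
We may now drop $\Lambda$ from \eqref{diff} and \eqref{hardy}. In particular, $\cN(2\jt^{\frac14})\lsa\eps$.

\medskip
\emph{Step 2: Parts (a) and (b).} For $1\le\nu\le\jt^{\frac14}$, we compare $(\tW,\tQ_\alpha)$ with $(W,R)$. The bounds \eqref{ee-s} and \eqref{diff} give
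\[
b_\nu\lsa\eps\,\nu^{-2s-\frac32}\big(1+\nu^2\jt^{-\frac12}\big)\lesssim\eps\,\nu^{-5-2\delta}.
\]
For $\nu\le1$ we have $b_\nu\le\cN(2)\lsa\eps$. Hence
\[
b_\nu^{\frac12}\cN(2\nu)^{\frac12}\lsa\eps\jn^{-\frac52-\delta},\qquad\nu\le\jt^{\frac14}.
\]
By the one dimensional Gagliardo--Nirenberg inequality, the left side controls $|\gamma|$ on $\nu/2\le|\tau|\le2\nu$. This proves \eqref{gamma-loss}. By \eqref{KS}, it also proves \eqref{x-loss} in this range of $\nu$, with $\tilde x_\nu$ in place of $x_\nu$. The difference is acceptable, since \eqref{diff} and Bernstein's inequality give
\[
|x_\nu-\tilde x_\nu|\lsa\eps\jt^{-\frac12}\jn^{1-2s}=\eps\jt^{-\frac12}\jn^{-\frac52-2\delta}.
\]
For $\nu>\jt^{\frac14}$ we only need Bernstein's inequality and \eqref{ee-s}:
\[
x_\nu\lsa\eps\,\nu^{-2s-1}=\eps\,\nu^{-2}\nu^{-\frac52-2\delta}\le\eps\jt^{-\frac12}\nu^{-\frac52-2\delta}.
\]

\medskip
\emph{Step 3: Part (c).} Summing \eqref{x-loss} gives the uniform bounds for $\W$, $R$ and $W_{>1}$. The bound for $W_{\le1}$ follows from \eqref{KS} and \eqref{diff}.

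At frequencies above $1$, the $\dH^{\frac14}$ norm of $(W,Q)$ is controlled by $\|\W\|_{L^2}+\|Q_\alpha\|_{\dot H^1}$. This is $\lsa\eps$, since $Q_\alpha=R+R\W$. At frequencies below $1$, the $\dH^{\frac14}$ norm of $(\tW,\tQ)$ is at most $\cN(1)\lsa\eps$, by \eqref{isometry}. Together with \eqref{diff}, this gives $\|W\|_{\dot H^{1/4}\cap\dot H^1}\lsa\eps$. Then \eqref{M1} yields
\[
\|Q-\tQ\|_{\dot H^{\frac34}}\lesssim\|W\|_{L^\infty}\|R\|_{\dot H^{\frac34}}+\|R\|_{L^\infty}\|W\|_{\dot H^{\frac34}}\lsa\eps .
\]
Thus $\|Q\|_{\dot H^{3/4}\cap\dot H^2}\lsa\eps$. This bounds $Q_\alpha$ in $L^2$, and also $R$, because $|R|\le2|Q_\alpha|$.

\medskip
\emph{Step 4: Part (d).} The multipliers $\varphi(|D|^{\frac12}/\nu)P$ are uniformly bounded on $L^\infty$. So \eqref{diff-id} and \eqref{low} give
\[
|x_\nu-\tilde x_\nu|\lesssim\|\rho\W\|_{L^\infty}+\nu\|\rho R\|_{L^\infty}+\nu^{-1}\|R\W\|_{L^\infty}\lsa\eps\,\nu_*\,t^{-1}.
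\]
Now \eqref{x-sharp} follows from \eqref{KS-sharp} and part (a), once $C\kappa\le\frac1{12}$.\qed

\section{Momentum and the sharp pointwise bounds}\label{s:momentum}

It remains to prove \eqref{goal2}. For this we show that $|\gamma|$ changes very little on each dyadic time interval. Throughout this section, $\eta=\frac1{500}$.

\begin{proposition}\label{p:increment}
If $1\le T\le t\le2T$ and $T^{-\eta}\le|\tau|\le T^\eta$, then
\begin{equation}\label{increment}
\big||\gamma(t,\tau)|^2-|\gamma(T,\tau)|^2\big|\lesssim\eps^2T^{-\eta}.
\end{equation}
\end{proposition}

We first use this to close the bootstrap argument.

\begin{proof}[Proof of \eqref{goal2}]
We claim that for every dyadic $\nu$,
\begin{equation}\label{x-final}
x_\nu\lesssim\eps\jt^{-\frac12}\jn^{-\frac52-\delta}\nu_*^{\frac\delta2}.
\end{equation}
This is summable in \eqref{X-sum}, so it implies \eqref{goal2}.

Let $T_\nu=(2\nu_*)^{6/\eta}$. For small $\eps$ we have $\langle T_\nu\rangle^{C\kappa}\lesssim\nu_*^{\delta/2}$. Thus \eqref{x-final} follows from \eqref{x-loss} when $t\le T_\nu$.

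Suppose that $t>T_\nu$ and $\nu/2\le|\tau|\le2\nu$. We sum \eqref{increment} over $T=2^jT_\nu$, and use \eqref{gamma-loss} at time $T_\nu$. Since $\delta\le\frac14$, we get
\[
|\gamma(t,\tau)|\lesssim|\gamma(T_\nu,\tau)|+\eps\,\nu_*^{-3}\lesssim\eps\jn^{-\frac52-\delta}\nu_*^{\frac\delta2}.
\]
We insert this in \eqref{x-sharp}. The last term there is at most $\eps t^{-\frac12}\nu_*^{-3}$, because $t>T_\nu$. This proves \eqref{x-final}.
\end{proof}

We will deduce Proposition~\ref{p:increment} from two properties of the localized momentum. Let $t\ge1$ and $L\ge1$, and let $\chi$ be a smooth real function with
\begin{equation}\label{chi}
\operatorname{supp}\chi\subset\{L^{-1}\le|v|\le L\},\qquad\|\chi\|_{C^2}\le L.
\end{equation}
Writing $\chi^t(\alpha)=\chi(\alpha/t)$, we define
\[
M(t)=\int\chi^t\,m\,d\alpha,\qquad m=\Im(W\bar Q_\alpha).
\]
Note that $M$ is built from the original variables. The first property is that it is almost conserved.

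\begin{lemma}\label{l:flux}
We have $|M'(t)|\lsa\eps^2L^3t^{-\frac54}$.
\end{lemma}

The second is that it is close to an average of $|\gamma|^2$.

\begin{lemma}\label{l:average}
If $L\le t^{\frac18}$, then
\[
\Big|M(t)-\frac12\int\chi\Big(\frac1{2\tau}\Big)|\gamma(t,\tau)|^2\,\frac{d\tau}\tau\Big|\lsa\eps^2L^3t^{-\frac18}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:increment}]
For bounded $T$ the claim follows from \eqref{gamma-loss}, so let $T$ be large. Denote the given frequency by $\tau_0$, and set $h=T^{-\frac1{200}}$, so that $h\le|\tau_0|\le h^{-1}$. Fix a nonnegative $\zeta\in C_c^\infty(-1,1)$ with integral one, and let
\[
\chi(v)=h^{-1}\zeta\big(h^{-1}\log(2\tau_0v)\big)\quad\text{if }\tau_0v>0,\qquad\chi(v)=0\quad\text{otherwise}.
\]
On the support of $\chi$ we have $h\lesssim|v|\lesssim h^{-1}$, and $\|\chi\|_{C^2}\lesssim h^{-5}$. Hence \eqref{chi} holds with $L=h^{-6}\le T^{\frac18}$.

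The measure $\chi(\frac1{2\tau})\frac{d\tau}{|\tau|}$ has mass one, and is supported where $|\log(\tau/\tau_0)|\le h$. On this set, Proposition~\ref{p:point}(a) and the Cauchy--Schwarz inequality give
\[
|\gamma(t,\tau)|\lsa\eps,\qquad|\gamma(t,\tau)-\gamma(t,\tau_0)|\lsa\eps h^{\frac12}.
\]
For $T\le t\le2T$, the two lemmas therefore yield
\begin{align*}
\big||\gamma(t,\tau_0)|^2-2\operatorname{sgn}(\tau_0)M(t)\big|&\lsa\eps^2\big(h^{\frac12}+h^{-18}T^{-\frac18}\big),\\
|M(t)-M(T)|&\lsa\eps^2h^{-18}T^{-\frac14}.
\end{align*}
Both right sides are $\lesssim\eps^2T^{-\frac1{400}}$. This gives \eqref{increment} once $C\kappa\le\frac1{400}-\eta$.
\end{proof}

The rest of the paper contains the proofs of the two lemmas.

\subsection{The local conservation law}
Let $N_3=Q_t-iW=-FQ_\alpha-P[|R|^2]$.

\begin{lemma}\label{l:law}
Solutions of \eqref{ww} satisfy
\begin{equation}\label{law}
\D_tm+\D_\alpha\Big(\frac12|W|^2-\Im(W\bar N_3)\Big)=-\Im\Big((R-F)Q_\alpha+\W P[|R|^2]\Big).
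\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ww},
\begin{align*}
\D_t(W\bar Q_\alpha)-\D_\alpha(W\bar Q_t)&=W_t\bar Q_\alpha-\W\bar Q_t\\
&=-\bar F\bar Q_\alpha-(F-\bar F)(1+\W)\bar Q_\alpha+i\W\bar W+\W\bar P[|R|^2].
\end{align*}
The first formula in \eqref{F} gives $F-\bar F=(Q_\alpha-\bar Q_\alpha)/|1+\W|^2$, so
\[
(F-\bar F)(1+\W)\bar Q_\alpha=(Q_\alpha-\bar Q_\alpha)\bar R=(1+\W)|R|^2-\bar R\bar Q_\alpha .
\]
Therefore
\[
\D_t(W\bar Q_\alpha)-\D_\alpha(W\bar Q_t)=\overline{(R-F)Q_\alpha}-\W P[|R|^2]-|R|^2+i\W\bar W .
\]
Now take imaginary parts, using $\Im(i\W\bar W)=\frac12\D_\alpha|W|^2$ and $\Im(W\bar Q_t)=-|W|^2+\Im(W\bar N_3)$.
\end{proof}

The right side of \eqref{law} involves only products of holomorphic functions, and these are small when tested against a slowly varying weight. Indeed, let $f$ and $g$ be holomorphic, and let $0\le\theta\le\frac34$. In the product $fg$ both input frequencies lie between the output frequency and zero, so
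\[
|\widehat{fg}(\xi)|\le|\xi|^\theta\|f\|_{\dot H^{-\theta}}\|g\|_{L^2}.
\]
Since $\int|\xi|^\theta|\hat\chi|\,d\xi\lesssim\|\chi\|_{H^2}\lesssim L^{\frac32}$, it follows that
\begin{equation}\label{holo}
\Big|\int\chi^tfg\,d\alpha\Big|\lesssim L^{\frac32}t^{-\theta}\|f\|_{\dot H^{-\theta}}\|g\|_{L^2}.
\end{equation}

\subsection{Two consequences of the vector field bound}
Let
\[
\Theta=2\alpha Q_\alpha+itW .
\]
For a plane wave, $\Theta$ vanishes on the ray which moves with the group velocity. It will govern the flux of momentum across rays.

\begin{lemma}\label{l:vf}
For $t\ge1$ we have
\begin{equation}\label{null}
\|R-F\|_{L^2}\lsa\eps t^{-1},\qquad\|N_3\|_{L^2}+\|P[|R|^2]\|_{L^2}\lsa\eps t^{-\frac12}.
\end{equation}
Moreover, there is a number $\Theta_0=\Theta_0(t)$ such that for all $L\ge1$,
\begin{equation}\label{Theta}
\|\Theta-\Theta_0\|_{L^2(|\alpha|\le Lt)}\lsa\eps(Lt)^{\frac34},\qquad|\Theta_0|\lsa\eps t^{\frac12}.
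\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ww} and \eqref{wr},
\begin{equation}\label{vf-id}
tF=2\alpha Y-(1-Y)(\fw+2W),\qquad\Theta=(\fr+3Q)+R\fw-tN_3 .
\end{equation}
Since $2\alpha|Y|^2$ is real, the first identity gives
\[
\|\Im(F\bar Y)\|_{L^2}\lesssim t^{-1}\|Y\|_{L^4}\|\fw+2W\|_{L^4}\lsa\eps t^{-1}.
\]
By \eqref{F} we have $R-F=2iP[\Im(R\bar Y)]$. Hence
\[
\|R-F\|_{L^2}\le2\|\Im(F\bar Y)\|_{L^2}+2\|Y\|_{L^\infty}\|R-F\|_{L^2}.
\]
Absorbing the last term proves the first bound in \eqref{null}. The second follows from the first, \eqref{low} and H\"older's inequality.

Next, $\fr+3Q$ has norm $\lsa\eps$ in $\dot H^{\frac34}$, and this norm controls the H\"older seminorm of exponent $\frac14$. Let $\Theta_0$ be the value of $\fr+3Q$ at $\alpha=0$. The other terms in the formula for $\Theta$ satisfy
\[
\|R\fw-tN_3\|_{L^2}\le\|R\|_{L^4}\|\fw\|_{L^4}+t\|N_3\|_{L^2}\lsa\eps t^{\frac12}.
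\]
This proves the first bound in \eqref{Theta}. The second follows from the first with $L=1$, because $\|\Theta\|_{L^2(|\alpha|\le t)}\lsa\eps t$ by \eqref{low}.
\end{proof}

To treat the constant $\Theta_0$, we will use that for any $\psi\in H^1$, by \eqref{low},
\begin{equation}\label{mean}
\Big|\int\psi(\alpha/t)\,Q_\alpha\,d\alpha\Big|\le t^{\frac14}\|\psi\|_{\dot H^{\frac14}}\|Q\|_{\dot H^{\frac34}}\lsa\eps t^{\frac14}\|\psi\|_{H^1}.
\end{equation}

\subsection{The flux across rays}

\begin{proof}[Proof of Lemma~\ref{l:flux}]
We have $\D_t\chi^t=-\frac\alpha t\chi^t_\alpha$ and $\Im(W\bar\Theta)=2\alpha m-t|W|^2$. Thus \eqref{law} gives
\begin{equation}\label{Mprime}
\begin{aligned}
M'(t)={}&-\frac1{2t}\Im\int\chi^t_\alpha W\bar\Theta\,d\alpha-\Im\int\chi^t_\alpha W\bar N_3\,d\alpha\\
&-\Im\int\chi^t\Big((R-F)Q_\alpha+\W P[|R|^2]\Big)d\alpha .
\end{aligned}
\end{equation}
In the last integral we apply \eqref{holo} twice, with $f=Q_\alpha$, $\theta=\frac14$, and with $f=\W$, $\theta=\frac34$. By \eqref{low} and \eqref{null}, both contributions are $\lsa\eps^2L^{\frac32}t^{-\frac54}$.

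Since $\|\chi^t_\alpha\|_{L^2}\lesssim L^{\frac32}t^{-\frac12}$, the bound \eqref{low} gives
\[
\|\chi^t_\alpha W\|_{L^2}\lsa\eps L^{\frac32}t^{-1}.
\]
By \eqref{null}, the second term in \eqref{Mprime} is then $\lsa\eps^2L^{\frac32}t^{-\frac32}$. By \eqref{Theta}, the contribution of $\Theta-\Theta_0$ to the first term is $\lsa\eps^2L^{\frac94}t^{-\frac54}$.

It remains to estimate the contribution of $\Theta_0$. As $\chi^t_\alpha$ has integral zero, the definition of $\Theta$ gives
\[
it\int\chi^t_\alpha W\,d\alpha=\int\chi^t_\alpha(\Theta-\Theta_0)\,d\alpha-2\int\alpha\chi^t_\alpha Q_\alpha\,d\alpha .
\]
The right side is $\lsa\eps L^{\frac52}t^{\frac14}$ in absolute value, by \eqref{Theta} and by \eqref{mean} with $\psi(v)=v\chi'(v)$. Therefore
\[
\frac{|\Theta_0|}t\,\Big|\int\chi^t_\alpha W\,d\alpha\Big|\lsa\eps^2L^{\frac52}t^{-\frac54}.\qedhere
\]
\end{proof}

\subsection{The momentum in terms of the profile}

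\begin{proof}[Proof of Lemma~\ref{l:average}]
Substituting $itW=\Theta-2\alpha Q_\alpha$ in the definition of $M$, we find
\[
M(t)=\int\chi^t\,\frac{2\alpha}t\,|Q_\alpha|^2\,d\alpha-\frac1t\Re\int\chi^t\,\Theta\,\bar Q_\alpha\,d\alpha .
\]
In the last term we again split $\Theta=(\Theta-\Theta_0)+\Theta_0$. By \eqref{Theta}, \eqref{low}, and \eqref{mean} with $\psi=\chi$, this term has size $\lsa\eps^2L^2t^{-\frac14}$.

In the first term we replace $Q_\alpha$ by the function $V$ from \eqref{V}. Let $\nu$ be the largest dyadic number with $\nu\le t^{\frac18}$. By \eqref{diff} and \eqref{ee-s},
\[
\|Q_\alpha-(\tQ_\alpha)_{\le\nu}\|_{L^2}\lesssim\|Q_\alpha-\tQ_\alpha\|_{L^2}+\nu^{-2}\|\tQ_\alpha\|_{\dot H^1}\lsa\eps t^{-\frac14}.
\]
On the support of $\chi^t$ we have $|\frac t{2\alpha}|\le\frac L2\le\nu$. Summing \eqref{asympt} over the dyadic scales up to $\nu$, we obtain there
\[
|(\tQ_\alpha)_{\le\nu}-V|\lsa\eps t^{-\frac34}\nu^{\frac34}\le\eps t^{-\frac58}.
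\]
This support has measure at most $2Lt$, so
\[
\|Q_\alpha-V\|_{L^2(\operatorname{supp}\chi^t)}\lsa\eps L^{\frac12}t^{-\frac18}\le\eps .
\]
Since $|\chi^t\alpha/t|\le L^2$ and $\|Q_\alpha\|_{L^2}\lsa\eps$, the replacement causes an error $\lsa\eps^2L^{\frac52}t^{-\frac18}$.

Finally, $|V|^2=\frac{|\tau|}{2|\alpha|}|\gamma(t,\tau)|^2$ with $\tau=\frac t{2\alpha}$. Changing variables from $\alpha$ to $\tau$ gives
\[
\int\chi^t\,\frac{2\alpha}t\,|V|^2\,d\alpha=\frac12\int\chi\Big(\frac1{2\tau}\Big)|\gamma(t,\tau)|^2\,\frac{d\tau}\tau .
\]
This proves the lemma, and completes the proof of Theorem~\ref{t:main}.
\end{proof}

\end{document}
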